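\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\tr}{{\rm tr}}
\newcommand{\Tr}{{\rm Tr}_{\cal H}}
\newcommand{\ep}{\epsilon}

\begin{document}

\begin{center}
{\Large\bf The Information Metric of Non-Commutative\\[2mm] Instantons beyond First Order}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We construct a positive, gauge invariant density operator for instantons on non-commutative ${\bf R}^4$. In a self-dual background it gives the Information Metric of a single $U(N)$ instanton exactly in the non-commutativity parameter $\zeta$, with no cut-off and for every monotone operator ordering. For an explicit class of orderings, which includes the Bures metric, the result agrees with the Maldacena--Russo solution through order $\zeta^3$. The previously known match, at order $\zeta$, needed a cut-off and was insensitive to the $B$-field. The new one fixes the Supergravity deformation parameter, and instantons and anti-instantons give the same value. We also find the limits of the correspondence. At order $\zeta^4$ the two moduli spaces differ by an amount independent of the ordering, and neither is exactly isometric to the Supergravity solution. In a background that is neither self-dual nor anti-self-dual, the match fails at second order.
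\end{abstract}

\noindent{\small KEYWORDS: Instanton, Non-Commutative Gauge Theory, Quantum Fisher Metric, AdS/CFT Correspondence.}

\section{Introduction}

Instantons give one of the most direct views of the bulk in the AdS/CFT correspondence. The location and size of a Yang--Mills instanton behave as the position of a D-instanton in $AdS_5$, and Dorey {\it et al.} \cite{dorey} derived this identification from the instanton measure at large $N$.

To recover the bulk geometry one also needs a metric on the moduli space. The $L^2$ metric is not conformally invariant, but Hitchin's Information Metric \cite{hitchin,gm}, the Fisher metric of the density $\tr F^2$, is. For one instanton it is $AdS_5$. Blau, Narain and Thompson \cite{bnt} proposed it as the bulk metric, and showed that it remains Einstein to first order in perturbations of the boundary. It has since been studied on ${\cal N}=\frac12$ superspace \cite{britto} and at finite temperature \cite{rey}.

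Non-commutativity is a good test of this proposal, because both sides are known exactly. On the gravity side there are the solutions of Hashimoto and Itzhaki \cite{hi} and of Maldacena and Russo \cite{mr}, whose D-instantons were studied in \cite{das}. On the gauge theory side there is the ADHM construction of Nekrasov and Schwarz \cite{ns}, with explicit solutions in \cite{kim,furuuchi,tian}.

The two sides were compared by Parvizi \cite{parvizi}, for an anti-self-dual (ASD) instanton in a self-dual (SD) background. He found agreement at first order in the non-commutativity parameter $\zeta$ after cutting out the centre of the instanton. He left open the higher orders, and with them the question whether the moduli space is isometric to the bulk. We know of no later work that goes further. At first order both metrics are $AdS_5$ in different coordinates, so the effect of the $B$-field has not been tested. Moreover, the density used in \cite{parvizi} is not gauge invariant.

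In this letter we define a gauge invariant density and answer the question for it. We allow all the monotone orderings of the Fisher metric classified by Petz \cite{petz}. The first three results below are for a SD background.
\begin{enumerate}
\item The metric is given for all $\zeta$ by the convergent series (\ref{exact}). The first order match holds without a cut-off, and the term that had to be removed in \cite{parvizi} is a gauge artefact.
\item The match extends through order $\zeta^3$, with non-zero $B$-field, if and only if a certain moment $t_1$ of the ordering is less than $3/8$. This includes the Bures, Wigner--Yanase and Kubo--Mori metrics. The Supergravity parameter is then given by (\ref{ell}), for SD and ASD instantons alike.
\item No ordering makes both kinds of instanton match at order $\zeta^4$. Either kind alone can be matched through order $\zeta^5$ by tuning the ordering, but never exactly.
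\item If the background is neither SD nor ASD, the match holds at first order and fails at second order for every ordering.
\end{enumerate}

\section{Non-Commutative Instantons}

We first fix the notation and recall the ADHM construction. Then we define the density and evaluate it for one instanton.

\subsection{Non-Commutative ${\bf R}^4$}

After a rotation, the complex coordinates satisfy
\begin{equation}
[\bar z_i,z_j]=\theta_i\delta_{ij},\qquad [z_1,z_2]=0 .
\end{equation}
We assume $\theta_1\theta_2\neq0$ and put
\begin{equation}
\theta_\pm=\tfrac12(\theta_1\pm\theta_2),\quad X_i=\tfrac12(z_i\bar z_i+\bar z_iz_i),\quad X=X_1+X_2,\quad D=X_1-X_2 .
\end{equation}
On the basis $|n_1,n_2\rangle$ of the Fock space ${\cal H}$ we have $X_i=|\theta_i|(n_i+\frac12)$. Any function $g$ obeys $g(X_i)z_i=z_i\,g(X_i+\theta_i)$, and $\int d^4x$ becomes $\pi^2|\theta_1\theta_2|\Tr$.

The gauge field will always be ASD. Two backgrounds are of special interest, and we label them by a number $c$:
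\begin{equation}\label{cases}
c=1:\ \ \theta_1=\theta_2=\theta,\qquad\quad c=0:\ \ \theta_1=-\theta_2=\theta,\qquad\quad \theta=\zeta/2>0 .
\end{equation}
The case $c=1$ is that of \cite{parvizi}, with $\zeta$ normalized as in the instanton density given there. The reflection $z_2\leftrightarrow\bar z_2$ turns the case $c=0$ into a SD instanton in the same SD background.

\subsection{The ADHM Construction and a Gauge Invariant Density}

The data for $k$ instantons of $U(N)$ are $k\times k$ matrices $B_1,B_2$ and $k\times N$ matrices $I,J^\dagger$ with \cite{ns}
\begin{equation}
[B_1,B_2]=IJ,\qquad [B_1,B_1^\dagger]+[B_2,B_2^\dagger]+II^\dagger-J^\dagger J=2\theta_+ .
\end{equation}
These equations say that
\begin{equation}
\Delta^\dagger=\begin{pmatrix} z_1-B_1& z_2-B_2& I\\ -\bar z_2+B_2^\dagger& \bar z_1-B_1^\dagger& J^\dagger\end{pmatrix}
\end{equation}
satisfies $\Delta^\dagger\Delta=1_2\otimes f^{-1}$. Let $b$ be the inclusion of the first $2k$ components in ${\bf C}^{2k+N}$, and choose $U$ with $U^\dagger U=1$ and $UU^\dagger=1-\Delta f\Delta^\dagger$. The potential $A=U^\dagger dU$ has field strength
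\begin{equation}
F_{\mu\nu}=2i\bar\eta^a_{\mu\nu}F_a,\qquad F_a=U^\dagger b\,\tau_a f\,b^\dagger U ,
\end{equation}
where $\bar\eta^a$ are 't~Hooft symbols and $\tau_a$ are Pauli matrices. Define
\begin{equation}
Q=b^\dagger(1-\Delta f\Delta^\dagger)b,\qquad T=\tr_2Q,\qquad \psi=U^\dagger bf .
\end{equation}
The matrix $\psi$ collects the Dirac zero modes in the fundamental representation (see \cite{hn}). Since $\tau_aQ\tau_a=2T-Q$,
\begin{equation}\label{FF}
\psi^\dagger\psi=fQf,\qquad F_aF_a=\psi\,(2T-Q)\,\psi^\dagger .
\end{equation}

A gauge transformation $U\to Ug$ acts on ${\cal H}$ as well as on colour, so the operator $\tr_NF_aF_a$ is not invariant. Even translations are gauge transformations \cite{ghi,furuuchi}. In a suitable gauge this operator does not depend on the location of the instanton at all, and its Information Metric is degenerate.

The zero modes remove this ambiguity. Take the polar decomposition $\psi=V|\psi|$, where $|\psi|=(fQf)^{1/2}$ and $V$ is a partial isometry, and set
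\begin{equation}\label{Wdef}
W:=\tr_{2k}\big(V^\dagger F_aF_aV\big)=\tr_{2k}\big(|\psi|\,(2T-Q)\,|\psi|\big).
\end{equation}
A similar use of the polar decomposition underlies the Laplacian gauge on the lattice \cite{vw}.

The first expression in (\ref{Wdef}) shows that $W$ is a positive operator on ${\cal H}$. The second does not contain $U$, so $W$ is gauge invariant. It is unchanged by the $U(k)\times U(N)$ action on the ADHM data, and it is covariant under translations. By (\ref{FF}), $VV^\dagger F_aF_a=F_aF_a$. Hence $\Tr W$ is the total action, and for commuting coordinates $W$ is exactly the usual density $\tr_NF_aF_a$.

\subsection{$k=1$ Instantons}

For $k=1$ and $N\geq2$, the numbers $B_i=a_i$ give the location, and
\begin{equation}
II^\dagger=\lambda^2+\theta_+,\qquad J^\dagger J=\lambda^2-\theta_+,\qquad \lambda^2\geq|\theta_+| .
\end{equation}
For $c=1$ the size used in \cite{parvizi} is $\rho^2=J^\dagger J$, so that $\lambda^2=\rho^2+\zeta/2$.

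Put the instanton at the origin. Then $f=1/y$ with $y=X+\lambda^2$, and commuting $f$ through the coordinates gives
\begin{equation}\label{Q}
Q_{11}=1-\frac{X_1+\theta_1/2}{y+\theta_1}-\frac{X_2-\theta_2/2}{y-\theta_2},\qquad
Q_{12}=\bar z_1z_2\,\frac{2\theta_+}{(y-\theta_1)(y+\theta_2)} .
\end{equation}
Here $Q_{21}=Q_{12}^\dagger$, and $Q_{22}$ follows from $Q_{11}$ by $1\leftrightarrow2$.

Now take one of the cases (\ref{cases}), and measure $X$ and $y$ in units of $\theta$. We write
\begin{equation}
s=\lambda^2/\theta,\qquad m=n_1+n_2+1,\qquad y=m+s .
\end{equation}
The level $m$ has multiplicity $m$. In these units (\ref{Q}) becomes
\begin{equation}
(y^2-1)Q=sy+\begin{pmatrix}D&2\bar z_1z_2\\2z_1\bar z_2&-D\end{pmatrix}\ \ (c=1),\qquad
(y^2-1)Q=sy-s\tau_3\ \ (c=0).
\end{equation}
In both cases $Q$ commutes with $y$, and $T=2sy/(y^2-1)$. Therefore $W=f^2(2T^2-\tr_2Q^2)$. The quantity $(y^2-1)^2\tr_2Q^2$ equals $2s^2y^2+2(m^2-1)$ for $c=1$, and $2s^2y^2+2s^2$ for $c=0$. So the eigenvalue of $\theta^2W$ on level $m$ is
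\begin{equation}\label{Wm}
W_m=\frac{2\left[s^2(3y^2-1)+c\,(1+2sy-y^2)\right]}{y^2(y^2-1)^2}.
\end{equation}
It is strictly positive on the moduli space, which is $s\geq1$ for $c=1$ and $s>0$ for $c=0$. For $c=0$ it coincides with the density of Furuuchi's regular gauge solution \cite{furuuchi}.

As a check, let $\nabla^2g(y)=g(y+1)-2g(y)+g(y-1)$. Then
\begin{equation}
W_m=s^2\,\nabla^2\frac1{y^2}\ \ (c=0),\qquad
mW_m=\nabla^2\Big[\frac{3s^2-1}{y}-\frac{s(s^2-1)}{y^2}\Big]\ \ (c=1).
\end{equation}
In both cases $\sum_m mW_m$ telescopes to $1$, so $\theta^2W$ is a density matrix.

\section{The Information Metric}

Let $p=|\theta_1\theta_2|W$, with eigenvalues $p_j$. The operator versions of the Fisher metric that we consider are
\begin{equation}\label{def}
ds^2=\frac5{16}\sum_{j,l}\frac{|\langle j|dp|l\rangle|^2}{M(p_j,p_l)} ,
\end{equation}
where the factor $5/16$ is the normalization of \cite{bnt} and the mean $M$ specifies the ordering. The normalized metrics that decrease under all quantum channels are exactly those with
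\begin{equation}\label{mean}
\frac1{M(p,q)}=\frac2{p+q}\int_0^1\frac{d\nu(t)}{1-t\delta^2},\qquad \delta=\frac{p-q}{p+q},
\end{equation}
for a probability measure $\nu$ on $[0,1]$. This is Petz's classification \cite{petz}, in the form of Theorem 2.3 of \cite{hkpr} after a change of integration variable. From now on an ordering means a choice of $\nu$, and we write $t_n=\int t^nd\nu$.

The Bures metric has $\nu$ concentrated at $t=0$. The Wigner--Yanase and Kubo--Mori metrics have $t_1=1/4$ and $t_1=1/3$. The symmetrized ordering of \cite{parvizi} has $\nu$ concentrated at $t=1$.

By $U(1)^2$ symmetry, $p$ is diagonal in the Fock basis for any $\theta_1,\theta_2$. A change of $\lambda$ keeps it diagonal. A translation $da_1$ connects only $|n_1,n_2\rangle$ and $|n_1+1,n_2\rangle$, with a matrix element of modulus $|da_1|\sqrt{(n_1+1)/|\theta_1|}\;|p_{n_1+1,n_2}-p_{n_1,n_2}|$. There are thus no cross terms, and
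\begin{equation}\label{form}
ds^2=\Omega_1|da_1|^2+\Omega_2|da_2|^2+\Gamma\,\frac{d\lambda^2}{\lambda^2},\qquad
\Omega_1=\frac5{8|\theta_1|}\sum_{n_1,n_2}(n_1+1)\frac{(p_{n_1+1,n_2}-p_{n_1,n_2})^2}{M(p_{n_1+1,n_2},p_{n_1,n_2})} .
\end{equation}
In the cases (\ref{cases}) we have $\Omega_1=\Omega_2=\Omega$. The sum of $n_1+1$ over level $m$ is $m(m+1)/2$, so
\begin{equation}\label{exact}
\Omega=\frac5{16\theta}\sum_{m\geq1}m(m+1)\frac{(W_m-W_{m+1})^2}{M(W_m,W_{m+1})},\qquad
\Gamma=\frac{5s^2}4\sum_{m\geq1}m\,\frac{(\partial_sW_m)^2}{W_m}.
\end{equation}
Together with (\ref{Wm}), this is the exact metric. The terms are $O(m^{-4})$ and $O(m^{-3})$, uniformly in a complex neighbourhood of each allowed $s$. Hence $\Omega$ and $\Gamma$ are finite, positive and real analytic. For $c=1$ this includes $s=1$, so the $U(1)$ instanton at $\rho=0$ lies at finite distance.

We now expand (\ref{exact}) in
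\begin{equation}
\ep=\frac1{s^2}=\frac{\zeta^2}{4\lambda^4}.
\end{equation}
With $v=s/y\in(0,1]$ we have $W_m=6\ep v^4R$, where
\begin{align}
R&=\frac{3-\ep v^2+c\,\ep\,(2v-1+\ep v^2)}{3(1-\ep v^2)^2}\nonumber\\
&=1+\frac\ep3\left[5v^2+c(2v-1)\right]+\frac{\ep^2}3\left[7v^4+c(4v^3-v^2)\right]+O(\ep^3).\label{R}
\end{align}
This expansion and those below are uniform in $v$, so they can be summed term by term.

Consider first the size. At fixed $m$ we have $s\partial_s=v(1-v)\partial_v-2\ep\partial_\ep$. This gives $s^2(\partial_sW_m)^2/W_m=6\ep v^4(Y_0+\ep Y_1+\ep^2Y_2+\cdots)$, with
\begin{align}
Y_0&=4(1-2v)^2,\nonumber\\
3Y_1&=20v^2-120v^3+160v^4+c\,(4-40v^2+48v^3),\\
9Y_2&=84v^4-672v^5+1108v^6+c\,(4-8v+8v^2-8v^3-292v^4+520v^5).\nonumber
\end{align}
The Euler--Maclaurin formula $\sum_{m\geq1}g(m)=\int_0^\infty g-\frac12g(0)-\frac1{12}g'(0)+\frac1{720}g'''(0)+\cdots$ sums each monomial:
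\begin{equation}\label{EM1}
6\ep\sum_{m\geq1}m\,v^{4+j}=\frac6{(j+2)(j+3)}-\frac\ep2+\frac{(j+4)(j+5)}{40}\,\ep^2+O(\ep^3).
\end{equation}

For the location we expand about the midpoint $\bar m=m+\frac12$, and now let $v=s/(\bar m+s)$. Using $\partial_mv=-v^2/s$, Taylor's formula gives
\begin{equation}
\frac{W_m+W_{m+1}}2=6\ep v^4(1+\ep S_1+\ep^2S_2+\cdots),\quad
W_m-W_{m+1}=\frac{24\ep v^5}s(1+\ep K_1+\ep^2K_2+\cdots),
\end{equation}
where
\begin{align}
S_1&=\tfrac{25}6v^2+\tfrac c3(2v-1),& S_2&=\tfrac{637}{48}v^4+\tfrac c6(23v^3-7v^2),\nonumber\\
K_1&=\tfrac{15}4v^2+\tfrac c6(5v-2),& K_2&=\tfrac{91}8v^4+\tfrac c{24}(91v^3-22v^2).
\end{align}
In (\ref{mean}) we then have $\delta^2=4\ep v^2[1+2\ep(K_1-S_1)+\cdots]$. It follows that $(W_m-W_{m+1})^2/M=96\ep^2v^6(1+\ep P_1+\ep^2P_2+\cdots)$, with
\begin{align}
P_1&=\left(\tfrac{10}3+4t_1\right)v^2+c\left(v-\tfrac13\right),\nonumber\\
P_2&=\left(\tfrac{695}{72}+10t_1+16t_2\right)v^4+c\left[\tfrac1{36}(130v^3-23v^2)+\tfrac43t_1(4v^3-v^2)\right].
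\end{align}
The weight $m(m+1)=\bar m^2-\frac14$ vanishes at $m=0$. We can therefore use the midpoint formula $\sum_{m\geq0}g(\bar m)=\int_0^\infty g+\frac1{24}g'(0)-\frac7{5760}g'''(0)+\cdots$, which gives
\begin{equation}\label{EM2}
30s\ep^2\sum_{m\geq1}m(m+1)v^{6+j}=\frac{60}{(j+3)(j+4)(j+5)}-\frac{15\,\ep}{2(j+5)}+\frac{17(j+6)}{32}\,\ep^2+O(\ep^3).
\end{equation}

Collecting terms with (\ref{EM1}) and (\ref{EM2}), we obtain
\begin{equation}\label{series}
ds^2=\left(1+\alpha_1\ep+\alpha_2\ep^2+O(\ep^3)\right)\frac{d\vec a^{\,2}}{\lambda^2}+\left(1+\beta_1\ep+\beta_2\ep^2+O(\ep^3)\right)\frac{d\lambda^2}{\lambda^2},
\end{equation}
where
\begin{align}
\alpha_1&=-\frac{23}{42}+\frac c6+\frac87t_1,&
\alpha_2&=\frac{1157}{1512}-\frac{145c}{504}-\frac{65-12c}{21}\,t_1+\frac{40}{21}\,t_2,\nonumber\\
\beta_1&=-\frac{10}{21}+\frac{2c}3,&
\beta_2&=\frac{53}{108}-\frac{4c}9 .\label{coef}
\end{align}

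There is no first order term in the coordinate $\lambda$. For $c=1$, substituting $\lambda^2=\rho^2+\zeta/2$ gives
\begin{equation}
ds^2=\Big(1-\frac\zeta{2\rho^2}\Big)\frac{d\vec a^{\,2}}{\rho^2}+\Big(1-\frac\zeta{\rho^2}\Big)\frac{d\rho^2}{\rho^2}+O(\zeta^2).
\end{equation}
The operator calculation of \cite{parvizi} has an extra $45\zeta/64\rho^2$ in the first bracket, which was the reason for the cut-off. Its origin can now be seen. At fixed level and large $s$, the density used there is $6/s^2$ on every excited state, in our normalization, but only $3/s^2$ on the vacuum, because that gauge projects out one state. With $\nu$ concentrated at $t=1$, this step contributes
\[
\frac5{16\theta}\cdot2\cdot\frac9{s^4}\cdot\frac12\Big(\frac{s^2}3+\frac{s^2}6\Big)\simeq\frac{45\zeta}{64\rho^4}
\]
to the $m=1$ term of $\Omega$, which is exactly the extra term. The invariant density (\ref{Wm}) has no such step.

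\section{The AdS/CFT Correspondence}

The Euclidean solution of Maldacena and Russo (eq.~(2.9) of \cite{mr}) has string frame metric and dilaton
\begin{equation}\label{MR}
ds^2\propto\sum_{i=1}^2\frac{u^2|dz_i|^2}{1+\ell_i^4u^4}+\frac{du^2}{u^2}+ds^2_{S^5},\qquad
e^{2\phi}=\frac{\hat g^2}{(1+\ell_1^4u^4)(1+\ell_2^4u^4)} ,
\end{equation}
where $\ell_i^4=C\theta_i^2$ with a common constant $C\geq0$. As in \cite{parvizi}, we drop the sphere and the overall constant, and we leave $C$ free. We multiply the metric by $(e^\phi/\hat g)^{-\gamma}$, so that $\gamma=0$ is the string frame and $\gamma=\frac12$ is the Einstein frame used in \cite{das,parvizi}.

We look for a map $z_i=a_i$, $u=u(\lambda)$, with $u\to0$ as $\lambda\to\infty$. A constant factor between $z_i$ and $a_i$ can be absorbed in $u$ and $C$.

\subsection{The Match in a Self-Dual Background}

For $\ell_1=\ell_2=\ell$, both metrics have the form $\Omega\,d\vec a^{\,2}+d\sigma^2$. Taking $\Omega$ as the radial coordinate removes the freedom in $u(\lambda)$:
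\begin{equation}
ds^2=\Omega\,d\vec a^{\,2}+\frac{d\Omega^2}{4\Omega^2h(\Omega)},\qquad h=\frac14\Big(\frac{d\ln\Omega}{d\sigma}\Big)^2 .
\end{equation}
So the metrics can be matched to a given order exactly when their functions $h(\Omega)$ agree to that order. For $AdS_5$, $h=1$.

On the gravity side, with $\xi=\ell^4u^4$,
\begin{equation}\label{hMR}
\ell^4\Omega^2=\xi(1+\xi)^{2\gamma-2},\qquad
h=\frac{[1+(2\gamma-1)\xi]^2}{(1+\xi)^{2+\gamma}}=1-(4-3\gamma)\,\ell^4\Omega^2+\cdots .
\end{equation}
Explicitly, $h=1-4\ell^4\Omega^2$ in the string frame and $h=(1-\ell^4\Omega^2)^{5/2}$ in the Einstein frame.

On the instanton side, $h=(s\partial_s\ln\Omega)^2/\Gamma$. From (\ref{series}),
\[
(s\partial_s\ln\Omega)^2=1+4\alpha_1\ep+8\alpha_2\ep^2+\cdots,\qquad (\theta\Omega)^2=\ep+2\alpha_1\ep^2+\cdots .
\]
Hence $h=1+h_1(\theta\Omega)^2+h_2(\theta\Omega)^4+O((\theta\Omega)^6)$, with $h_1=4\alpha_1-\beta_1$ and $h_2=8\alpha_2-\beta_2-(2\alpha_1+\beta_1)h_1$. Inserting (\ref{coef}),
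\begin{equation}\label{h12}
h_1=\frac{32t_1-12}7,\qquad
h_2=\frac{1727}{588}-\frac c7-\frac{2008}{147}\,t_1-\frac{512}{49}\,t_1^2+\frac{320}{21}\,t_2 .
\end{equation}

Comparing with (\ref{hMR}), {\it the Information Metric equals the Maldacena--Russo metric up to relative errors $O(\zeta^4/\lambda^8)$ if and only if}
\begin{equation}\label{ell}
\ell^4=\frac{3-8t_1}{7(4-3\gamma)}\,\zeta^2 .
\end{equation}
In either frame there is a solution with $\ell>0$ precisely when $t_1<3/8$. The Bures metric in the Einstein frame gives $\ell^4=6\zeta^2/35$. The ordering of \cite{parvizi} has $t_1=1$ and is excluded by the sign.

Since $\ell$ was free, one kind of instanton tests only this sign. But SD and ASD instantons live in the same background, so they must give the same $\ell$, and no parameter is left to arrange this. Although $\alpha_1$ and $\beta_1$ both depend on $c$, this dependence cancels in $h_1$, and they do give the same $\ell$.

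At the next order (\ref{h12}) gives
\begin{equation}\label{seventh}
h_2\big|_{c=0}-h_2\big|_{c=1}=\frac17
\end{equation}
for every $\nu$. In a given frame, the gravity side determines $h_2$ from $h_1$. Therefore {\it no ordering makes both moduli spaces agree with Supergravity at order $\zeta^4$.}

One of the two can be matched further. The Einstein frame requires $h_2=\frac3{10}h_1^2$. For $t_1=\frac14$ this reads
\begin{equation}
t_2=\frac{95+12c}{1280}+\frac9{1400}.
\end{equation}
This value lies between $t_1^2$ and $t_1$. It is realized by the measure with weight $t_1^2/t_2$ at $t=t_2/t_1$ and the remaining weight at $t=0$. For this ordering the relative error is $O(\zeta^6/\lambda^{12})$.

\subsection{Absence of an Exact Isometry}

The measure $\nu$ has infinitely many moments, so one might hope to tune it to an exact isometry for one value of $c$. We now show that this is impossible. The function (\ref{hMR}) is analytic at $\Omega=0$ for all $\ell$ and $\gamma$, and we prove that the instanton function $h$ is not. The idea is to continue to complex $s$, where analyticity of $h$ would forbid simple zeros of $\Gamma$.

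Set $\theta=1$. Since $\ep v^2=1/y^2$ and $\ep v=1/sy$, the function $R$ in (\ref{R}) is analytic in $(1/y,1/s)$ near the origin and equals $1$ there. In particular $\delta=O(1/y)$ in (\ref{mean}). Let $G$ stand for either $\Gamma$ or $s\Omega$. By (\ref{exact}) there is an $r>1$ such that
\begin{equation}
G(s)=s^5\sum_{m\geq1}E(m+s,s),
\end{equation}
where $E(y,s)$ is analytic in $(1/y,1/s)$ for $|y|,|s|\geq r$ and is uniformly $O(y^{-3})$. Thus $G$ is analytic at distance greater than $r$ from the negative real axis. For $G=\Gamma$, (\ref{Wm}) gives, for both values of $c$,
\begin{equation}
E(y,\infty)=-\frac54\,\frac{w'(y)^2}{w(y)},\qquad w=\nabla^2\frac1{y^2}=\frac{2(3y^2-1)}{y^2(y^2-1)^2}.
\end{equation}

For ${\rm Re}\,s\geq0$ we have $|m+s|^2\geq m^2+|s|^2$. The expansions of section 3 then remain valid, and $G\to1$ uniformly as $|s|\to\infty$.

To reach the left half plane, note that (\ref{Wm}) is invariant under $(m,s)\to(-m,-s)$. The missing terms $m\leq0$ therefore add up to $-G(-s)$. For ${\rm Im}\,s>r$, Poisson summation gives
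\begin{equation}\label{poisson}
G(s)-G(-s)=s^5\sum_{m\in{\bf Z}}E(m+s,s)=-s^5\sum_{n\geq1}e^{2\pi ins}\oint_{|y|=r}E(y,s)\,e^{-2\pi iny}\,dy .
\end{equation}
Here the Fourier integrals with $n\leq0$ vanish on closing the contour upwards, and the others have been closed downwards. The $n$th contour integral is $O(e^{2\pi nr})$, so the term $n=1$ dominates at large ${\rm Im}\,s$. For $G=\Gamma$ its coefficient tends to
\begin{equation}
\kappa=\frac54\oint_{|y|=r}\frac{w'^2}{w}\,e^{-2\pi iy}\,dy .
\end{equation}

The function $w'^2/w$ has simple poles at $y=\pm1/\sqrt3$, with residues $\pm27\sqrt3$. Its other poles are at $y_0=0,\pm1$. There $w=A/x^2+A'+O(x)$ with $x=y-y_0$, where $(A,A')=(-2,2)$ at $0$ and $(1,-\frac74)$ at $\pm1$. The coefficients of $x^{-4}$ and $x^{-2}$ in $w'^2/w$ are $4A$ and $-4A'$, and their sums over the three poles are $0$ and $6$. The odd powers of $x$ cancel because $w'^2/w$ is even. Hence
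\begin{equation}
\kappa=15\pi\Big(2\pi+9\sqrt3\,\sin\frac{2\pi}{\sqrt3}\Big).
\end{equation}
This is not zero, since $\sin(2\pi/\sqrt3)<-0.46$.

For large $L$, let ${\cal D}$ be the set of $s$ with $|s|>L$ such that ${\rm Re}\,s>0$ or $|\kappa s^5e^{2\pi is}|<2$. It is open, and it is connected, as one sees by moving along circles of constant $|s|$. In the part of ${\cal D}$ with ${\rm Re}\,s\leq0$, ${\rm Im}\,s$ tends to infinity with $|s|$, and (\ref{poisson}) gives
\begin{equation}\label{left}
\Gamma=1+\kappa s^5e^{2\pi is}+o(1),\qquad s\Omega=O(1).
\end{equation}
In particular $\Omega$ is small throughout ${\cal D}$.

Suppose that $h$ is analytic at $\Omega=0$. Then the identity
\begin{equation}
\Gamma\,h(\Omega)=(s\,\partial_s\Omega/\Omega)^2
\end{equation}
continues from the real axis to ${\cal D}$. There $h(\Omega)$ is close to $1$, so every zero of $\Gamma$ in ${\cal D}$ has even order.

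However, the equation $\kappa s^5e^{2\pi is}=-1$ has solutions $s_n=-n+\frac{5i}{2\pi}\ln n+O(1)$ for large integers $n$, obtained by taking the logarithm and iterating. The discs $|s-s_n|\leq\frac1{10}$ lie in ${\cal D}$. By (\ref{left}), $\Gamma(s_n+x)\to1-e^{2\pi ix}$ uniformly on them. Rouch\'e's theorem then gives exactly one zero of $\Gamma$, counted with multiplicity, in each disc with $n$ large. This is a contradiction.

We conclude that {\it for either kind of instanton, every ordering, every $\ell$ and every frame, the Information Metric is not isometric to the Maldacena--Russo metric.}\footnote{More general local isometries give nothing new in the string or Einstein frame. Unless the curvature is constant, in which case $h$ is constant, the Ricci tensor singles out the radial direction. A local isometry then preserves $\pm d\sigma$ and the extrinsic curvature of the slices. By real analyticity the resulting relation between the two functions $\Omega(\sigma)$ extends to $\lambda\to\infty$. This end can only correspond to $u\to0$, or to its image under $u\to1/\ell^2u$ in the string frame.} The same argument excludes any other background whose function $h$ is analytic at $\Omega=0$.

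\subsection{General Backgrounds}

Finally let $\theta_1^2\neq\theta_2^2$. We work to second order in $\theta_i/\lambda^2$.

By (\ref{Q}), $Q=(\lambda^2/y)(1+O(\theta_i/\lambda^2))$ uniformly on ${\cal H}$. The operators $f$, $T$ and $Q$ are block diagonal, each block consisting of at most two states connected by $Q_{12}$. The same is then true of $|\psi|$, and its off-diagonal entries are of first order. Each term of the trace (\ref{Wdef}) contains either no off-diagonal entry or two. In the first case its factors commute, and in the second case reordering them changes only the third order. So $W=f^2(2T^2-\tr_2Q^2)$ still holds to second order.

Expanding (\ref{Q}),
\begin{align}
T&=\frac{2\lambda^2}y+\frac{2(\theta_+^2+\theta_-^2)\lambda^2-4\theta_+\theta_-D}{y^3}+\cdots,\nonumber\\
\tr_2Q^2&=\frac{T^2}2+\frac{2(\theta_+^2X^2+\theta_-^2\lambda^4-2\theta_+\theta_-\lambda^2D)}{y^4}+\cdots .
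\end{align}
Therefore $W=6\lambda^4y^{-4}(1+\chi+\cdots)$, with
\begin{equation}
\chi=\frac{2(\theta_+^2+\theta_-^2)}{y^2}-\frac{\theta_+^2X^2+\theta_-^2\lambda^4}{3\lambda^4y^2}-\frac{10\,\theta_+\theta_-D}{3\lambda^2y^2}.
\end{equation}
We insert this in (\ref{form}) and expand about $X_1=|\theta_1|(n_1+1)$, $X_2=|\theta_2|(n_2+\frac12)$:
\begin{equation}
\Omega_1=|\theta_1\theta_2|\sum_{n_1,n_2}\frac{60\lambda^4X_1}{y^6}\Big[1+\frac{4t_1\theta_1^2}{y^2}+\chi-\frac y2\frac{\partial\chi}{\partial X_1}+\cdots\Big].
\end{equation}
By the two Euler--Maclaurin formulas, the leading term sums to $\lambda^{-2}[1-(\theta_1^2+\frac12\theta_2^2)/\lambda^4]$. The sum for $\Gamma$ is a midpoint sum in both variables, so it too has no first order term. The metric is thus $AdS_5$ at first order, as is (\ref{MR}).

The remaining terms of $\Omega_1$ are averages with weight $X_1y^{-6}dX_1dX_2$. We need
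\[
\langle y^{-1}\rangle=\frac1{2\lambda^2},\qquad \langle y^{-2}\rangle=\frac2{7\lambda^4},\qquad \langle Dy^{-2}\rangle=\frac1{14\lambda^2}.
\]
The last term of $\chi$ contributes $5\theta_+\theta_-/14\lambda^4$ to $\lambda^2\Omega_1$, and the opposite amount to $\lambda^2\Omega_2$. The other terms of $\chi$ contribute equally to both. Hence
\begin{equation}\label{aniso}
\frac{\Omega_1}{\Omega_2}=1+\Big(-\frac12+\frac87t_1+\frac5{28}\Big)\frac{\theta_1^2-\theta_2^2}{\lambda^4}+\cdots .
\end{equation}

Now define $h$ using $\Omega=\sqrt{\Omega_1\Omega_2}$. Its second order term is a quadratic form in $\theta_\pm$. This form is even in $\theta_-$ by the symmetry $1\leftrightarrow2$, so it is fixed by the two cases (\ref{cases}):
\begin{equation}\label{iso}
h=1+\tfrac12h_1(\theta_1^2+\theta_2^2)\,\Omega^2+\cdots .
\end{equation}

On the gravity side, (\ref{MR}) gives
\[
\frac{\Omega_1}{\Omega_2}=1-C(\theta_1^2-\theta_2^2)\Omega^2+\cdots,\qquad h=1-\tfrac12(4-3\gamma)\,C(\theta_1^2+\theta_2^2)\,\Omega^2+\cdots .
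\]
Since $\Omega=\lambda^{-2}$ at leading order, agreement with (\ref{aniso}) and (\ref{iso}) requires
\begin{equation}
28\,C=9-32t_1,\qquad 7(4-3\gamma)\,C=12-32t_1 .
\end{equation}
The ordering drops out of the difference, which is $\gamma C=-1/7$. But $C\geq0$, so {\it for $\theta_1^2\neq\theta_2^2$ the match fails at second order, for every ordering, in both the string and the Einstein frame.}

\section{Summary and Conclusion}

The phase of the Dirac zero modes turns the action density of a non-commutative instanton into a positive, gauge invariant operator. For one instanton in a SD background this operator is the rational function (\ref{Wm}), and its Information Metric needs no cut-off. For the orderings with $t_1<3/8$, the moduli spaces of SD and ASD instantons both reproduce the same Maldacena--Russo geometry through order $\zeta^3$. This includes the first order at which the $B$-field changes the curvature.

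The agreement is not exact. The two moduli spaces separate at order $\zeta^4$ by the universal amount (\ref{seventh}), no ordering makes either of them isometric to the bulk, and without self-duality of the background the match ends at first order.

These negative statements concern the density (\ref{Wdef}), and we do not claim them for every family of states on ${\cal H}$. For example, consider the displaced thermal states $p=(1-q)^2q^{n_1+n_2}$ with $q=\tanh^2(\eta/2)$, whose Bures metric is known \cite{ps}. From (\ref{def}) and (\ref{form}) it is $\frac58d\eta^2+5\,d\vec a^{\,2}/(4\theta\cosh\eta)$. This is exactly $\frac52$ times the string frame metric, with $\ell^2=\theta$ and $\ell^2u^2=e^{-\eta}$. It would be interesting to know whether some other gauge invariant observable of the instanton, such as one built from open Wilson lines \cite{ghi}, behaves in this way.

The definition (\ref{Wdef}) holds for every $k$. We have not evaluated it for $k>1$, where it could be used to study the metric near coincident instantons.

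\end{document}
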